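\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newcommand{\w}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{Classification of S.D.E. paths without labels:\\ identifiability and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classification of paths drawn from a mixture of $K$ time-homogeneous diffusions in $\R^d$, observed at discrete times on $[0,1]$, when the learning sample carries no label. The weights, the drifts and the common diffusion matrix are unknown, and the coefficients are bounded and $\beta$-H\"older. We prove that the mixture is identifiable if and only if no class is a Doob transform of another, a condition which is open and dense. Under this condition, an explicit plug-in classifier built from $N$ unlabelled paths has an excess risk of order $N^{-\beta/(2\beta+d)}$, up to the naming of the classes and with no logarithmic factor. This is the minimax rate even when all the labels are observed. To name the classes, a number of labels of order $\log N$ is necessary and sufficient.
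\end{abstract}

\noindent{\bf Keywords}: Unsupervised learning; Multiclass classification; Nonparametric mixture; Diffusion process; Doob transform; Minimax rate

\medskip
\noindent MSC: 62G05; 62M05; 62H30; 62C20

\section{Introduction}

A population of trajectories often consists of a few groups, each with its own dynamics. A standard model for such data is a couple $(X,Y)$, where the label $Y$ belongs to $\cY=\{1,\dots,K\}$ and the path $X=(X_t)_{t\in[0,1]}$ is a diffusion whose drift depends on $Y$. The aim is to build, from $N$ independent paths, a classifier which predicts the label of a new path almost as well as the Bayes classifier.

The nonparametric theory of this problem assumes that every training path is labelled. In practice, trajectories are recorded automatically, while labels are costly or unavailable. We ask how many labels are really needed. Since the horizon is fixed and the diffusion coefficient is shared, the laws of the classes are mutually absolutely continuous. The label of a path therefore cannot be recovered from the path, and one cannot cluster first and estimate afterwards.

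Some labels may even be indispensable. Let $X$ be a Brownian motion with drift $+1$ or $-1$, with equal probabilities. Its density with respect to the Wiener measure is $\cosh(X_1)e^{-1/2}$. This is also the density of the single diffusion
\begin{equation}\label{eq:tanh}
dX_t=\tanh(X_t)\,dt+dW_t,\qquad X_0=0,
\end{equation}
so unlabelled paths cannot tell whether there are two classes or one. We show that the mechanism behind this classical example is the only obstruction. When it is absent, labels do not improve the minimax rate.

\paragraph*{Related works.}
Supervised classification of diffusion paths goes back to Cadre \cite{cadre}. The white noise model is treated in \cite{ggm} and parametric drifts in \cite{ddm}. Our starting point is the work of Denis, Dion-Blanc, Ella-Mintsa and Tran \cite{ddet}, in dimension one. For bounded drifts, their plug-in classifier has rate $N^{-1/5}$ when the coefficients are Lipschitz and unknown, and $N^{-\beta/(2\beta+1)}$ when the diffusion coefficient is a known constant, both up to a factor $\exp(\sqrt{c\log N})$. Minimax optimality and higher dimensions are among the questions they raise.

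Since then, Denis and Ella-Mintsa \cite{de} have reached $N^{-\beta/(2\beta+1)}$ up to logarithms by empirical risk minimization, allowing unbounded drifts. Ella-Mintsa studies minimax rates for two classes \cite{em1}, and obtains $\log^4(N)N^{-2\beta/(2\beta+1)}$ for compactly supported drifts under a low-noise condition \cite{em2}. Meng and Rei\ss{} \cite{mr} give fast rates for Ornstein--Uhlenbeck paths. In dimension $d$, the neural network classifier of Zhao, Fan and Liu \cite{zfl} has rate $N^{-\beta/(2\beta+d)+\varepsilon}$ on H\"older classes. All these procedures use $N$ labels. Clustering of diffusion paths has been studied in parametric models, with random effects in \cite{dgs} and with distinct constant volatilities in \cite{ku}.

For mixtures of Markov chains, identification under rank conditions is established in \cite{ks,gkv,hj}. The use of returns to a state to create a product structure appears in Kasahara and Shimotsu \cite{ks}. Mixtures observed through groups of independent draws are treated in \cite{vs}. Example \eqref{eq:tanh}, and its link with processes having the same bridges, are studied in \cite{bl,fitz}. Castelli and Cover \cite{cc} showed that, once a mixture is known, the error in naming its classes is exponentially small in the number of labels.

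\paragraph*{Main contributions.}
We work in any dimension, with unknown weights, unknown bounded drifts and an unknown non-constant diffusion matrix. Set
\[
\delta_N=N^{-\beta/(2\beta+d)}.
\]
\begin{enumerate}[label=(\roman*)]
\item The mixture is identifiable if and only if no class is a Doob transform of another (Theorem~\ref{thm:ident}). No rank condition is required.
\item Uniformly on compact sets of identifiable models, a polynomial-time procedure which uses no label estimates all the coefficients on $\R^d$ at rate $\delta_N$. Its excess risk is of order $\delta_N$, up to a permutation of the classes (Theorem~\ref{thm:main}). A time step of order $\delta_N^2$ is enough.
\item These rates cannot be improved with $N$ labelled, continuously observed paths. The number of labels needed to find the permutation is of exact order $\log N$ (Theorems~\ref{thm:labels} and~\ref{thm:lower}).
\item For compactly supported drifts, fast rates under a margin condition are also reached without labels (Theorem~\ref{thm:fast}).
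\end{enumerate}
The main tool is a family of bounded signed weights, computed from a short initial piece of each path, which stand in for the indicators $\one_{\{Y=k\}}$. They are built from a crude pilot estimator, but their bias is an arbitrarily high power of the pilot's error.

\paragraph*{Outline of the paper.}
Section~\ref{sec:setting} presents the model and the identifiability theorem. The procedure is described in Section~\ref{sec:proc} and its rates are given in Section~\ref{sec:rates}. Section~\ref{sec:ex} contains examples and Section~\ref{sec:concl} a discussion. All proofs are in Section~\ref{sec:proofs}.

\section{Statistical setting}\label{sec:setting}

Let $K\ge2$ and $d\ge1$. The label $Y$ has distribution $p=(p_1,\dots,p_K)$, and
\[
dX_t=b_Y(X_t)\,dt+a^{1/2}(X_t)\,dW_t,\qquad X_0=0,
\]
where $W$ is a $d$-dimensional Brownian motion independent of $Y$. The unknown parameter is $\theta=(p,b_1,\dots,b_K,a)$. Paths are observed at the multiples of $\Delta=1/n$ in $[0,1]$. The learning sample $\cD_N$ consists of $N$ independent discretized paths, \emph{without their labels}.

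We write $\P_k^x$ for the law of the diffusion of class $k$ started at $x$, $\P_k=\P_k^0$, and $q_{k,t}(x,y)$ for its transition density.

\subsection{Assumptions}

Fix $\beta\ge1$, $L\ge1$ and $p_0\in(0,1/K]$. Let $\cH(\beta,L)$ be the set of functions on $\R^d$ whose derivatives of orders $0,\dots,\lceil\beta\rceil-1$ are bounded by $L$, those of top order being H\"older with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$.

\begin{assumption}\label{ass:main}
The entries of $b_1,\dots,b_K$ and $a$ belong to $\cH(\beta,L)$. The matrix $a(x)$ is symmetric, with eigenvalues in $[1/L,L]$. Moreover $\min_kp_k\ge p_0$.
\end{assumption}

The set $\cM$ of these parameters is compact for locally uniform convergence, which is the topology used throughout. A pair $(b,a)$ is called \emph{admissible} if $b$ and $a$ are bounded and Lipschitz and $a$ is uniformly elliptic.

\subsection{Bayes classifier}

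By Girsanov's theorem (see \cite{ddm,zfl}), the probabilities $\pi_k(X)=\P(Y=k|X)$ are
\[
\pi_k=\frac{p_ke^{F_k}}{\sum_jp_je^{F_j}},\qquad
F_k=\int_0^1(b_k^\top a^{-1})(X_t)\,dX_t-\frac12\int_0^1(b_k^\top a^{-1}b_k)(X_t)\,dt .
\]
The Bayes classifier $g^*$ maximizes $\pi_k(X)$ over $k$. The excess risk of a classifier $g$ is
\[
\cE(g)=\P(g(X)\ne Y)-\P(g^*(X)\neq Y)=\E_X\big[\max_k\pi_k(X)-\pi_{g(X)}(X)\big],
\]
where $\E_X$ integrates over a new path. Unlabelled data say nothing about the names of the classes, so we also use $\cE^\circ(g)=\min_\varpi\cE(\varpi\circ g)$, where $\varpi$ runs over the permutations of $\cY$. As in \cite{ddet}, estimation errors are measured on the whole space by
\[
\|f\|_n^2=\Delta\sum_{u=0}^{n-1}\E_X|f(X_{u\Delta})|^2 .
\]

\subsection{Identifiability}

\begin{defi}
Two admissible pairs $(b,a)$ and $(\tilde b,\tilde a)$ are Doob equivalent if $\tilde a=a$ and there is a positive $C^2$ function $h$ on $\R^d$ such that
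\[
\tfrac12\mathrm{tr}(a\nabla^2h)+b\cdot\nabla h=0,\qquad \tilde b=b+a\nabla\log h .
\]
We denote by $\cM^*$ the set of $\theta\in\cM$ in which no two classes are Doob equivalent.
\end{defi}

In terms of $v=a^{-1}(\tilde b-b)$, equivalence means that $v$ is a $C^1$ gradient field and
\begin{equation}\label{eq:riccati}
\mathrm{tr}(a\nabla v)+(b+\tilde b)\cdot v=0\quad\text{on }\R^d.
\end{equation}

\begin{theo}\label{thm:ident}
Let $\theta\in\cM$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\theta\in\cM^*$. If a mixture of $K'\le K$ admissible diffusions started at $0$, with positive weights, has the law of $X$, then $K'=K$ and its weights and coefficients are those of $\theta$ up to a permutation.
\item Suppose that $\theta\notin\cM^*$. Then the law of $X$ is that of a mixture of $K-1$ admissible diffusions, and of infinitely many mixtures of $K$ of them, with coefficients in some ball $\cH(\beta,L')$.
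\item The set $\cM^*$ is open and dense in $\cM$.
\end{enumerate}
\end{theo}

\section{Classification procedure: a plug-in approach without labels}\label{sec:proc}

We split $\cD_N$ into three samples $\cD^1,\cD^2,\cD^3$ of size $\lfloor N/3\rfloor$. If one of the operations in Section~\ref{subsec:pilot} is undefined, the procedure returns $\w b_k=0$, $\w a=\mathrm{Id}$ and uniform weights.

Let $C_0$ and $\alpha$ be the heat kernel constants of Proposition~\ref{prop:aronson}, and set
\[
c_*=\frac1{4C_0},\quad \kappa=\frac{c_*}{4\beta},\quad
\ell_0=3\binom K2\Big(\binom K2+1\Big),\quad M=2K\ell_0,\quad
r=\Big\lceil\frac{4Md}{\alpha}\Big\rceil,\quad T=r(K-1).
\]
Let $\tau$ be given by Lemma~\ref{lem:tails} for $\varepsilon=\kappa/4$, and let $l_0$ be the least integer with $2^{-l_0}\max(M,3T)\le\tau$. These constants depend only on $(d,K,\beta,L)$. Finally, put $\eta=N^{-\alpha/(8Md)}$, so that $\eta^r\le N^{-1/2}$.

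In the statements below, $\Theta$ is a compact subset of $\cM^*$. The positive constants $c,C$ depend only on $\Theta$ and $(d,K,\beta,L,p_0)$. The procedure itself does not depend on $\Theta$.

\subsection{A pilot estimator based on loops}\label{subsec:pilot}

Fix a step $s>0$. For a word $\omega=(x_1,\dots,x_m)$ with letters in $\R^d$, set $x_0=0$ and
\[
\chi_k(\omega)=\prod_{u=1}^mq_{k,s}(x_{u-1},x_u),\qquad f(\omega)=\sum_{k=1}^Kp_k\chi_k(\omega),
\]
with value $1$ on the empty word. Thus $f$ is the density of $(X_s,\dots,X_{ms})$. A \emph{loop} is a word $\gamma$ whose last letter is $0$. Writing $\gamma^u\omega$ for $u$ copies of $\gamma$ followed by $\omega$, we have
\begin{equation}\label{eq:moments}
f(\gamma^u\omega)=\sum_{k=1}^Kp_k\lambda_k^u\chi_k(\omega),\qquad\lambda_k=\chi_k(\gamma).
\end{equation}
This is a moment problem, which we solve by Prony's method (see \cite{lindsay}), using the Hankel matrices $H_j(\gamma)=(f(\gamma^{u+v+j}))_{0\le u,v<K}$, $j=0,1$.

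Consider integers $l\in[l_0,\log N]$ with $2^l\le n$, and $R\in[1,\log N]$. Put $s=\lfloor n2^{-l}\rfloor/n$ and $B=[-R,R)^d$. For $m\le M$, let $\w f$ be the histogram of $(X_s,\dots,X_{ms})$ on $B^m$, computed from $\cD^1$ with cubic cells of side $1/\lceil N^{1/(8Md)}\rceil$. Define $\w H_j$ from $\w f$. Among loops of length at most $\ell_0$ with letters in $B$, select
\begin{equation}\label{eq:select}
(l,R,\gamma)\in\operatorname{argmax}\ \min\big\{\det\w H_0(\gamma),\,1/l,\,1/R\big\}.
\end{equation}
The search is finite because $\w f$ is piecewise constant. From now on $s$, $B$ and $\gamma$ are the selected ones, and $q_k=q_{k,s}$.

Let $\w\lambda_1,\dots,\w\lambda_K$ be the roots of $\lambda\mapsto\det(\lambda\w H_0-\w H_1)$, assumed real and distinct. Let $\sum_{u<K}\w e_{ku}\lambda^u$ be the polynomial equal to $1$ at $\w\lambda_k$ and to $0$ at the other roots. For $x,y\in B$, define
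\[
\w q_k(x,y)=\frac{\sum_{u<K}\w e_{ku}\w f(\gamma^uxy)}{\sum_{u<K}\w e_{ku}\w f(\gamma^ux)} .
\]

\begin{prop}\label{prop:pilot}
For $N,n\ge C$ and $\theta\in\Theta$, there is an event $\Omega$, depending on $\cD^1$ and of probability at least $1-Ce^{-c\sqrt N}$, on which $l,R\le C$, $\min_{j\ne k}|\lambda_j-\lambda_k|\ge c$ and, after renumbering the roots,
\[
\max_k\sup_{B^2}|\w q_k-q_k|\le C\eta .
\]
\end{prop}

The analysis always uses this numbering.

\subsection{Pseudo-labels}

For two kernels $q,\tilde q$ on $B^2$, set
\[
D(q,\tilde q)(x,x',y)=q(x,x')q(x',y)\tilde q(x,y)-q(x,y)\tilde q(x,x')\tilde q(x',y).
\]
This quantity compares the passage from $x$ to $y$ in two steps with the passage in one step. It vanishes when $q=\tilde q$. For $j\neq k$, let $\w D_{kj}=D(\w q_k,\w q_j)$ and
\[
w_{kj}=\mathrm{sgn}(\w D_{kj})\,\one\big\{|\w D_{kj}|\ge\tfrac12\sup\nolimits_{B^3}|\w D_{kj}|\big\}.
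\]
We define a function on words of length three or two by
\[
\psi_{kj}(x,x',y)=w_{kj}(x,x',y)\,\w q_j(x,y),\qquad
\psi_{kj}(x,y)=-\int_Bw_{kj}(x,x',y)\,\w q_j(x,x')\w q_j(x',y)\,dx',
\]
and by $0$ if a letter lies outside $B$.

Let $j_1,\dots,j_T$ be a list in which each $j\ne k$ appears $r$ times. For $e\in\{2,3\}^T$, cut the sequence $X_s,X_{2s},\dots$ into consecutive words $\omega_1,\dots,\omega_T$ of lengths $e_1,\dots,e_T$. The \emph{pseudo-labels} of class $k$ and their end times are
\[
\Psi_{k,e}=\prod_{u=1}^T\psi_{kj_u}(\omega_u),\qquad t_e=s(e_1+\dots+e_T)\le\tau .
\]

\begin{prop}\label{prop:labels}
Let $N,n\ge C$ and work conditionally on $\cD^1$, on $\Omega$. Then $|\Psi_{k,e}|\le C\one_{\{X_{t_e}\in B\}}$. There are functions $\nu_{ki}$ on $B$ such that, for every functional $G$ of a path on $[0,1-\tau]$ with $\sup_{x\in B}\E_i^x|G|<\infty$,
\begin{equation}\label{eq:key}
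\E_i\Big[\sum_e\Psi_{k,e}\,G(X_{t_e+\cdot})\Big]=\int_B\nu_{ki}(x)\,\E_i^x[G]\,dx .
\end{equation}
They satisfy $0\le\nu_{kk}\le C$, $\int_B\nu_{kk}\ge c$, and $|\nu_{ki}|\le CN^{-1/2}$ for $i\ne k$.
\end{prop}

In expectation, a weighted and shifted path of the mixture is thus a path of class $k$, up to an error $N^{-1/2}$. The construction is related in spirit to signed corrections for noisy labels \cite{ndrt}, to functional differencing \cite{bon} and to higher-order orthogonal moments \cite{msz}.

\subsection{Estimators of drift and diffusion coefficients}\label{subsec:est}

Let $\cT$ be the set of multiples of $\Delta$ in $[1-2\tau,1-\tau-\Delta]$. For a function $\phi$ on $\R^d\times\R^d$, set
\[
S_k[\phi]=\sum_e\Psi_{k,e}\sum_{t\in\cT}\phi(X_{t_e+t},X_{t_e+t+\Delta}),
\]
and let $\w S_k[\phi]$ be the average of $S_k[\phi]$ over $\cD^2$.

We use coarser cells in the tails, in the spirit of \cite{gkm}. For $z\in\mathbb Z^d$, let
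\[
Q_z=z+[0,1)^d,\qquad h_z=N^{-1/(2\beta+d)}e^{\kappa|z|^2}.
\]
If $h_z>1$, put $\w b_k=0$ and $\w a=\mathrm{Id}$ on $Q_z$. Otherwise, divide $Q_z$ into cells $I=x_I+[0,h)^d$ with $h=1/\lceil1/h_z\rceil$. Let $\varphi_I(x)$ be the vector of monomials of degree less than $\beta$ in $(x-x_I)/h$, multiplied by $\one_I(x)$. Inside $\w S_k$ it is a function of the first variable. For a response $U(x,y)$, the estimator on $I$ is
\begin{equation}\label{eq:ls}
x\mapsto\varphi_I(x)^\top\,\w S_k[\Delta\varphi_I\varphi_I^\top]^{-1}\,\w S_k[\varphi_IU],
\end{equation}
truncated to $[-L,L]$, and set to $0$ if the matrix is singular. The responses $U=(y-x)_u$ give the entries of $\w b_k$. The responses $U=(y-x)_u(y-x)_v$, with $k=1$, give a symmetric matrix. We let $\w a(x)$ be its Frobenius projection on the convex set of symmetric matrices with eigenvalues in $[1/L,L]$.

\subsection{Plug-in classifier}

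Following \cite{ddet}, we discretize $F_k$ as
\[
\w F_k=\sum_{u=0}^{n-1}\Big((\w b_k^\top\w a^{-1})(X_{u\Delta})(X_{(u+1)\Delta}-X_{u\Delta})-\frac\Delta2(\w b_k^\top\w a^{-1}\w b_k)(X_{u\Delta})\Big).
\]
Let $\w\ell(p')$ be the average over $\cD^3$ of $\log\sum_kp'_ke^{\w F_k}$. Let $\w p$ maximize this concave function, to within $1/N$, over the probability vectors with entries at least $p_0$. The classifier is
\[
\w g\in\operatorname*{argmax}_{k\in\cY}\w\pi_k,\qquad\w\pi_k=\frac{\w p_ke^{\w F_k}}{\sum_j\w p_je^{\w F_j}} .
\]
All integrals in the construction are finite sums. For fixed $(d,K,\beta,L,p_0)$, the number of operations is polynomial in $(N,n)$.

\section{Classifier's rate of convergence}\label{sec:rates}

\subsection{Upper bounds}

The following theorem is our main result.

\begin{theo}\label{thm:main}
Let $\Theta\subset\cM^*$ be compact. For all $N\ge3$, $n\ge1$ and $\theta\in\Theta$,
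\[
\E\min_\varpi\Big[\|\w a-a\|_n^2+\sum_{k=1}^K\Big(|\w p_{\varpi(k)}-p_k|^2+\|\w b_{\varpi(k)}-b_k\|_n^2+\E_X|\w\pi_{\varpi(k)}-\pi_k|^2\Big)\Big]\le C(\delta_N^2+\Delta),
\]
and
\[
\E\,\cE^\circ(\w g)\le C\big(N^{-\beta/(2\beta+d)}+\sqrt\Delta\big).
\]
\end{theo}

In particular, one and the same procedure has this rate at every identifiable model.

Suppose now that $N_0$ further independent couples $(X^j,Y_j)$ are observed. Let $\w\varpi$ maximize $\sum_{j\le N_0}\w\pi_{\varpi(Y_j)}(X^j)$ over $\varpi$, and let $\tilde g\in\operatorname{argmax}_k\w\pi_{\w\varpi(k)}$.

\begin{theo}\label{thm:labels}
Let $\Theta\subset\cM^*$ be compact. For all $\theta\in\Theta$, $\E\,\cE(\tilde g)\le C(\delta_N+\sqrt\Delta+e^{-cN_0})$.
\end{theo}

\subsection{Lower bounds}

\begin{theo}\label{thm:lower}
In (i) and (ii), $N$ is large and the infimum runs over all procedures based on $N$ labelled and continuously observed paths.
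\begin{enumerate}[label=(\roman*)]
\item If $\Theta$ has non-empty interior in $\cM$ and $n\ge2$, then
$\inf\sup_{\theta\in\Theta}\E\min_k\|\w b_k-b_1\|_n^2\ge c\,\delta_N^2$.
\item There is $\theta^0\in\cM^*$ such that, for every neighbourhood $\Theta$ of $\theta^0$,
$\inf\sup_{\theta\in\Theta}\E\,\cE^\circ(\w g)\ge c\,\delta_N$.
\item Let $\Theta\subset\cM^*$ be non-empty and invariant under permutations of the classes. Any classifier $\w g$ based on $N_0$ labelled paths and any number of unlabelled paths satisfies $\sup_{\theta\in\Theta}\E\,\cE(\w g)\ge ce^{-CN_0}$.
\end{enumerate}
\end{theo}

Take a compact, permutation invariant neighbourhood $\Theta\subset\cM^*$ of $\theta^0$, and $\Delta\le\delta_N^2$. The minimax excess risk over $\Theta$ is then of exact order $\delta_N$ for every $N_0$ between $C\log N$ and $N$. It is of larger order if $N_0\le c\log N$.

\subsection{Fast rates under a margin condition}

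The next result uses a margin condition of the type considered in \cite{at}.

\begin{theo}\label{thm:fast}
Let $\Theta\subset\cM^*$ be compact and $\Delta\le\delta_N^2$. Assume that every $\theta\in\Theta$ satisfies $b_k=0$ and $a=\mathrm{Id}$ outside a known cube. Assume also that, for some $\xi>0$ and $C_m>0$,
\[
\P\big(0<\max_k\pi_k(X)-\pi_j(X)\le u\big)\le C_mu^\xi\qquad\text{for all }\theta\in\Theta,\ j\in\cY,\ u>0 .
\]
Then a classifier $\w g$ based on $N$ unlabelled paths satisfies $\sup_{\theta\in\Theta}\E\,\cE^\circ(\w g)\le C(\delta_N\log N)^{1+\xi}$, where $C$ also depends on $\xi$, $C_m$ and the cube.
\end{theo}

For $d=\xi=1$ the bound is $\log^2(N)N^{-2\beta/(2\beta+1)}$. Up to the logarithmic factor, this is the rate obtained in \cite{em2} with all the labels.

\section{Examples}\label{sec:ex}

\paragraph{Proportional drifts.}
The first simulation study of \cite{ddet} uses $d=1$, $a^{1/2}(x)=0.1+0.9/\sqrt{1+x^2}$ and $b_k=c_k\phi$, where $\phi=1/4+(3/4)\cos^2$ and the $c_k$ are distinct. For classes $j\ne k$, Equation~\eqref{eq:riccati} reads $(a/\phi)'=c_j+c_k$. It fails because $a/\phi$ is bounded and not constant. These models therefore belong to $\cM^*$.

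\paragraph{Drifts which differ on a bounded set.}
Two distinct drifts which agree outside a ball are never equivalent. For $d\ge2$, $h$ would be constant outside the ball, hence everywhere by the maximum principle. For $d=1$, \eqref{eq:riccati} is a linear differential equation for $v$, and $v$ vanishes somewhere. In Theorem~\ref{thm:fast}, membership in $\cM^*$ thus only means that the drifts are distinct.

\paragraph{Constant drifts.}
For $a=\mathrm{Id}$, two constant drifts are equivalent if and only if they have the same norm. This contains example \eqref{eq:tanh}.

\section{Conclusion and discussion}\label{sec:concl}

For a mixture of time-homogeneous diffusions with bounded coefficients, there are two cases. If two classes are Doob equivalent, no amount of unlabelled data determines the model. Otherwise, unlabelled paths give the supervised minimax rate, and labels are needed only to name the classes.

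Several questions remain. Our constants are large, and the procedure is not meant to be used numerically as it stands. They depend on the compact set $\Theta$, and we do not describe the rates for sequences of models which approach $\cM\setminus\cM^*$. The values of $K$ and $\beta$ are assumed known, and we do not claim that the term $\sqrt\Delta$ is optimal. Finally, Lemma~\ref{lem:tails} relies on the boundedness of the drifts, so drifts with linear growth require a new argument in the tails.

\section{Proofs}\label{sec:proofs}

\subsection{Technical results on the process $X$}

Since $a$ is Lipschitz, the backward and forward equations of an admissible diffusion are uniformly parabolic equations in divergence form with bounded coefficients. We use the following classical estimates \cite{aronson,as}.

\begin{prop}\label{prop:aronson}
The transition density of an admissible diffusion is positive and continuous. There are $C_0\ge1$ and $\alpha\in(0,1]$, depending only on $d$ and $L$, such that the following holds for every class of every $\theta\in\cM$.
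\begin{enumerate}
\item[(G)] For $0<t\le3$, $\ C_0^{-1}t^{-d/2}e^{-C_0|x-y|^2/t}\le q_t(x,y)\le C_0t^{-d/2}e^{-|x-y|^2/(C_0t)}$.
\item[(N)] For $t_0>0$, $(t,x,y)\mapsto q_t(x,y)$ is $\alpha$-H\"older on $[t_0,2]\times\R^{2d}$, with a constant depending on $(t_0,d,L)$.
\item[(H)] For $t_0,u\in(0,1]$ and $\rho>0$, there is $C=C(t_0,u,\rho,d,L)$ such that $q_t(x,y)\le Cq_{t+u}(x',y')$ whenever $t\in[t_0,2]$, $|x-x'|\le\rho$ and $|y-y'|\le\rho$.
\end{enumerate}
\end{prop}

For fixed $(k,t,x,y)$, the map $\theta\mapsto q_{k,t}(x,y)$ is continuous on $\cM$. Indeed, locally uniform convergence of the coefficients implies convergence in law of the solutions, and the densities are equicontinuous by (N).

The two exponents in (G) differ, which is too crude for our purpose. The next lemma shows that little is lost in the tails by changing the class, the starting point and the horizon. For $B=[-R,R)^d$, let $\overline g_z$ and $\underline g_z$ be the supremum and the infimum of $q_{i,t}(x,y)$ over $i\in\cY$, $t\in[1-2\tau,1]$, $x\in B$ and $y\in Q_z$. Let $\mu_z=\sup_{t\le1}\P(X_t\in Q_z)$.

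\begin{lemme}\label{lem:tails}
For every $\varepsilon>0$ there is $\tau=\tau(\varepsilon,d,L)\in(0,1/8]$ such that, for all $R\ge1$, $\theta\in\cM$ and $z\in\mathbb Z^d$,
\[
\overline g_z+\mu_z\le Ce^{\varepsilon|z|^2}\underline g_z,\qquad\mu_z\le Ce^{-c_*|z|^2},
\]
where $C=C(\varepsilon,R,d,L)$.
\end{lemme}

\begin{proof}
Put $t_0=1/(16C_0^2)$. Let $J\ge2$ be an integer and $\tau=1/(8J)$. In this proof, $C$ may depend on $J$ and $R$, whereas $C_1$ and $C_2$ depend only on $C_0$.

\emph{Step 1: shortening the time.} We claim that, for $t\in[t_0,2]$ and $t-t/(2J)\le t'\le1$,
\begin{equation}\label{eq:short}
q_t(x,y)\le Ce^{C_1|x-y|^2/J}q_{t'}(x,y).
\end{equation}
Let $v=t/J$ and $u=t'-t+v\in[v/2,1]$. With $x_0=x$ and $x_J=y$,
\[
q_t(x,y)=\int\prod_{i=1}^Jq_v(x_{i-1},x_i)\,dx_1\cdots dx_{J-1}.
\]
For $A>0$, consider the set where $|x_i-x_{i-1}|^2>vA/J$ for every $i$. On this set, (G) bounds the $i$-th factor by $Ce^{-A/(2C_0J)}e^{-|x_i-x_{i-1}|^2/(2C_0v)}$. The set therefore contributes at most $Ce^{-A/(2C_0)}$. By the lower bound in (G), this is at most $q_t(x,y)/2$ if $A=2C_0^2|x-y|^2/t_0+C'$, with $C'$ large enough in terms of $J$.

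Outside this set, some $i$ satisfies $|x_i-x_{i-1}|^2\le vA/J$. For this $i$, (G) gives
\[
q_v(x_{i-1},x_i)\le Ce^{2C_0A/J}q_u(x_{i-1},x_i).
\]
We sum over $i$ and use the Chapman--Kolmogorov equation, with $(J-1)v+u=t'$. This proves \eqref{eq:short} with $C_1=4C_0^3/t_0$.

\emph{Step 2: times $t\ge t_0$.} Let $i,j\in\cY$, $t\in[t_0,1]$, $t'\in[1-2\tau,1]$, $x,x'\in B$ and $y,y'\in Q_z$. The drifts are bounded, so the Girsanov density $d\P_i^x/d\P_j^x$ on $[0,2]$ has $J$-th moment at most $C$. We apply in turn (H), H\"older's inequality, the lower bound in (G), (H) and \eqref{eq:short}:
\begin{align*}
q_{i,t}(x,y)&\le C\,\P_i^x(X_{t+\tau}\in Q_z)\le C\,\P_j^x(X_{t+\tau}\in Q_z)^{1-1/J}\le Ce^{C_2|z|^2/J}\,\P_j^x(X_{t+\tau}\in Q_z)\\
&\le Ce^{C_2|z|^2/J}q_{j,t+2\tau}(x',y')\le Ce^{(C_2+2C_1)|z|^2/J}q_{j,t'}(x',y').
\end{align*}
Here we used $|x-y|^2\le2|z|^2+C$ on $B\times Q_z$. The last step is allowed because $(t+2\tau)(1-4\tau)\le1-2\tau\le t'$. We now choose $J\ge(C_2+2C_1)/\varepsilon$. This bounds $\overline g_z$, and also $\P(X_t\in Q_z)$ for $t\ge t_0$.

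\emph{Step 3: times $t\le t_0$.} On $Q_z$ we have $|y|^2\ge|z|^2/2-d$. Splitting the exponential in (G) in two halves gives, for $t_1\in\{t_0,1\}$,
\[
\sup_{t\le t_1}\P(X_t\in Q_z)\le Ce^{-|z|^2/(4C_0t_1)}.
\]
For $t_1=1$ this is the second claim. For $t_1=t_0$ the right-hand side is $Ce^{-4C_0|z|^2}$, which is at most $C\underline g_z$ by (G).
\end{proof}

\subsection{Proofs of Section~\ref{sec:setting}}

We use the notation $\chi$ of Section~\ref{subsec:pilot} for any admissible pair.

\begin{lemme}\label{lem:doob}
For two admissible pairs, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item They are Doob equivalent.
\item There is a positive continuous $h$ such that $\tilde q_t(x,y)=q_t(x,y)h(y)/h(x)$ for all $t,x,y$.
\item For infinitely many $l$, at step $s=2^{-l}$, $\chi(x,y,0)=\tilde\chi(x,y,0)$ for all $x,y$.
\end{enumerate}
In particular, Doob equivalence is an equivalence relation, and equivalent pairs give the same value to every loop.
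\end{lemme}

\begin{proof}
Assume (a). By It\^o's formula, $h(X_t)/h(x)$ is the stochastic exponential of $\int(a^{1/2}\nabla\log h)(X_t)\cdot dW_t$, whose integrand is bounded. Girsanov's theorem gives (b).

Assume (b). Then $\E^xh(X_t)=h(x)$, so $h(X_t)$ is a martingale. On a ball, the Dirichlet problem for the generator with boundary value $h$ has a classical solution \cite[Theorem 6.13]{gt}. By optional stopping, this solution equals $h$. Hence $h$ is $C^2$ and is annihilated by the generator. By (b), the density of $\tilde\P^x$ with respect to $\P^x$ on $[0,t]$ is $h(X_t)/h(x)$. Girsanov's theorem identifies the coefficients and gives (a).

Statement (b) implies (c) by telescoping. Assume (c), and let $\rho=\tilde q_s/q_s$ for one of the steps $s$. Then $\rho(0,x)\rho(x,y)\rho(y,0)=1$. Taking $x=y=0$, and then $x=0$, we get $\rho(0,0)=1$ and $\rho(y,0)=1/\rho(0,y)$. Hence $\rho(x,y)=h(y)/h(x)$ with $h=\rho(0,\cdot)$. By the Chapman--Kolmogorov equation, (b) holds at all multiples of $s$. In particular $h=\tilde q_1(0,\cdot)/q_1(0,\cdot)$ does not depend on $l$. So (b) holds at all dyadic times, and then at all times by continuity.
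\end{proof}

\begin{lemme}\label{lem:loop}
Consider $m\ge2$ admissible pairs, no two of which are equivalent, and let $E=\binom m2$. For all large $l$, there is a loop $\gamma$ of length at most $3E(E+1)$ such that $\chi_1(\gamma),\dots,\chi_m(\gamma)$ are distinct at step $2^{-l}$.
\end{lemme}

\begin{proof}
By Lemma~\ref{lem:doob}, for large $l$ each couple $j\neq k$ is separated by a loop of length three. Call these loops $\gamma_1,\dots,\gamma_E$, and let $\gamma=\gamma_1^{n_1}\cdots\gamma_E^{n_E}$. Each equation $\log\chi_j(\gamma)=\log\chi_k(\gamma)$ is a non-trivial linear equation in $(n_1,\dots,n_E)$. It has at most $(E+1)^{E-1}$ solutions in $\{1,\dots,E+1\}^E$. There are $E$ equations, so some point satisfies none of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ident}}]
(i) Group the $K+K'$ components of the two mixtures into equivalence classes, and apply Lemma~\ref{lem:loop} to one representative of each. Take $l$ so large that the words $\gamma^u\omega$, with $u<2K$ and $\omega$ of length at most one, involve only times in $[0,1]$. The two mixtures have the same continuous densities $f$. By \eqref{eq:moments} and the invertibility of a Vandermonde matrix, every equivalence class $\mathcal C$ satisfies
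\[
\sum_{k\in\mathcal C}p_k\chi_k(\omega)=\sum_{k'\in\mathcal C}\tilde p_{k'}\tilde\chi_{k'}(\omega),
\]
where tildes refer to the second mixture. The components of $\theta$ lie in $K$ distinct equivalence classes. Taking $\omega$ empty shows that each of these contains a component of the second mixture. Since $K'\le K$, it contains exactly one, with the same weight. Words of length one then give $q_s(0,\cdot)=\tilde q_s(0,\cdot)$ for matched components. The function $h$ relating them is therefore constant, and their coefficients agree.

(ii) Say $b_2=b_1+a\nabla\log h$ with $h(0)=1$. Let $u=p_2/(p_1+p_2)$ and $h_u=1-u+uh$. The Doob transform of class $1$ by $h_u$ has law $(1-u)\P_1+u\P_2$ and drift $b_1+(uh/h_u)(b_2-b_1)$. The factor $uh/h_u$ is a logistic function of $\log h$, and $\nabla\log h=a^{-1}(b_2-b_1)$. The entries of this drift thus lie in a ball $\cH(\beta,L')$. This merges two classes into one. Splitting its weight arbitrarily gives infinitely many mixtures with $K$ components.

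(iii) A loop with distinct values $\chi_k(\gamma)$ keeps this property near $\theta$, by continuity. Lemmas~\ref{lem:doob} and~\ref{lem:loop} then show that $\cM^*$ is open.

For density, first multiply the drifts by a factor slightly less than $1$. Let $\psi\ne0$ be a smooth compactly supported vector field. If $\tilde b$ is replaced by $\tilde b+t\psi$, the left-hand side of \eqref{eq:riccati}, defined almost everywhere, is a quadratic polynomial in $t$ with leading coefficient $\psi^\top a^{-1}\psi\not\equiv0$. So at most two values of $t$ give equivalence. We can therefore choose arbitrarily small $t_1,\dots,t_K$, one after the other, such that no two of the drifts $b_k+t_k\psi$ are equivalent.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proc}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:pilot}}]
Let $\Omega$ be the event on which the empirical frequency of every cell, in every histogram considered, is within $N^{-1/4}$ of its probability. There are at most $CN$ such cells, so Hoeffding's inequality gives $\P(\Omega^c)\le Ce^{-c\sqrt N}$. Each cell has volume at least $cN^{-1/8}$, and $s\ge2^{-l-1}$. By (G) and (N), on $\Omega$,
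\begin{equation}\label{eq:hist}
\max_{m\le M}\sup_{B^m}|\w f-f|\le C_l\,\eta ,
\end{equation}
where $C_l$ depends on $l$ but not on $R$.

With $V=(\lambda_k^u)_{u,k}$, Equation~\eqref{eq:moments} gives $H_j=V\,\mathrm{diag}(p_k\lambda_k^j)\,V^\top$. Hence
\begin{equation}\label{eq:det}
\det H_0=\prod_kp_k\prod_{j<k}(\lambda_j-\lambda_k)^2,\qquad\det(\lambda H_0-H_1)=\det H_0\prod_k(\lambda-\lambda_k).
\end{equation}
By Lemma~\ref{lem:loop}, each $\theta\in\Theta$ has a triple $(l,R,\gamma)$, with $l\ge l_0$ and $\gamma$ of length at most $\ell_0$, such that $\det H_0(\gamma)>0$ at step $2^{-l}$. By continuity and compactness, there are finitely many triples and $c_1>0$ such that each $\theta\in\Theta$ satisfies $\min\{\det H_0,1/l,1/R\}\ge c_1$ for one of them.

Since $|s-2^{-l}|\le\Delta$, (N) and \eqref{eq:hist} show that the maximum in \eqref{eq:select} is at least $c_1/2$ on $\Omega$, for $N,n\ge C$. The selected triple thus satisfies $l,R\le2/c_1$. By \eqref{eq:hist} again, it satisfies $\det H_0\ge c_1/4$. By (G),
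\begin{equation}\label{eq:qbounds}
c\le q_k\le C\ \text{ on }B^2,\qquad c\le\lambda_k\le C,
\end{equation}
and \eqref{eq:det} yields $|\lambda_j-\lambda_k|\ge c$.

The coefficients of $\det(\lambda\w H_0-\w H_1)$ are within $C\eta$ of those of $\det(\lambda H_0-H_1)$. By \eqref{eq:det}, the former polynomial changes sign on each interval $[\lambda_k-C'\eta,\lambda_k+C'\eta]$, for a suitable $C'$. Its roots are therefore real and simple, and can be numbered so that $|\w\lambda_k-\lambda_k|\le C'\eta$. The $\w e_{ku}$ are then within $C\eta$ of the Lagrange coefficients $e_{ku}$ for the nodes $\lambda_k$. By \eqref{eq:moments}, $\sum_ue_{ku}f(\gamma^u\omega)=p_k\chi_k(\omega)$. So the numerator of $\w q_k(x,y)$ is within $C\eta$ of $p_kq_k(0,x)q_k(x,y)$, and its denominator is within $C\eta$ of $p_kq_k(0,x)\ge c$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:labels}}]
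The bound on $\Psi_{k,e}$ follows from \eqref{eq:qbounds} and Proposition~\ref{prop:pilot}. Fix $k$, and let $j\ne k$.

\emph{Step 1: one word.} For $x_0,y\in B$, set
\[
A_{ij}(x_0,y)=\int_{B^2}q_i(x_0,x)\,w_{kj}(x,x',y)\,D(q_i,\w q_j)(x,x',y)\,dx\,dx'.
\]
By the definition of $\psi_{kj}$, for every bounded $\phi$,
\[
\E_i^{x_0}\big[\psi_{kj}(X_s,X_{2s},X_{3s})\phi(X_{3s})+\psi_{kj}(X_s,X_{2s})\phi(X_{2s})\big]=\int_BA_{ij}(x_0,y)\phi(y)\,dy .
\]
Apply the time-homogeneous Markov property at the end of each word, and sum over $e_T,\dots,e_1$ in this order. This gives \eqref{eq:key} with
\[
\nu_{ki}=(A_{ij_1}\cdots A_{ij_T})(0,\cdot),
\]
where the product is the composition of kernels on $B$.

\emph{Step 2: the other classes are removed.} All the kernels $A_{ij}$ are bounded by $C$. Since $D(q_i,q_i)=0$, we have $|A_{ii}|\le C\eta$ for $i\ne k$. This kernel appears $r$ times in $\nu_{ki}$, so $|\nu_{ki}|\le C\eta^r\le CN^{-1/2}$.

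\emph{Step 3: class $k$ is kept.} Let $\rho=q_k/q_j$ and $\gamma=(x_1,\dots,x_m)$, with $x_0=x_m=0$. Then
\[
\prod_{u=1}^m\frac{\rho(0,x_{u-1})\rho(x_{u-1},x_u)}{\rho(0,x_u)}=\frac{\lambda_k}{\lambda_j}.
\]
Since $m\le\ell_0$ and $|\lambda_k/\lambda_j-1|\ge c$, one factor is at distance at least $c$ from $1$. Moreover,
\[
D(q_k,q_j)(x,x',y)=q_j(x,x')q_j(x',y)q_k(x,y)\Big(\frac{\rho(x,x')\rho(x',y)}{\rho(x,y)}-1\Big).
\]
By \eqref{eq:qbounds}, $D_*:=\sup_{B^3}|D(q_k,q_j)|\ge c$.

For $N\ge C$, both $\w D_{kj}$ and $D(q_k,\w q_j)$ are within $D_*/10$ of $D(q_k,q_j)$. Hence $w_{kj}D(q_k,\w q_j)\ge D_*/4$ wherever $w_{kj}\ne0$. Also, $w_{kj}\neq0$ wherever $|D(q_k,q_j)|\ge0.7D_*$, and this subset of $B^3$ has volume at least $c$ by (N). Therefore $A_{kj}\ge0$ and $\int_BA_{kj}(x_0,y)\,dy\ge c$ for all $x_0\in B$. These two properties are preserved by composition, which proves the claims on $\nu_{kk}$.
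\end{proof}

\subsection{Proofs of Section~\ref{sec:rates}}

All the losses are bounded and $\P(\Omega^c)\le Ce^{-c\sqrt N}$. For the upper bounds, we may thus assume that $N,n\ge C$ and work conditionally on $\cD^1$, on $\Omega$. In particular, $\tau/2\le\Delta\,\mathrm{card}(\cT)\le1$. Recall that $\varepsilon=\kappa/4$.

\begin{lemme}\label{lem:cell}
Let $I\subset Q_z$ be a cell of any side $h\le1$, and compute \eqref{eq:ls} from $N'\le N$ paths independent of $\cD^1$. Then
\[
\E\sup_I\big(|\w b_k-b_k|^2+|\w a-a|^2\big)\le Ce^{2\varepsilon|z|^2}\Big(h^{2\beta}+\Delta+\frac1{N'h^d\mu_z}\Big).
\]
\end{lemme}

\begin{proof}
Let $U$ be one of the responses, and let $\rho_i$ be the corresponding entry of $b_i$ or of $a$. It\^o's formula and the Lipschitz property of the coefficients give
\begin{equation}\label{eq:response}
|\E_i^yU(y,X_\Delta)-\Delta\rho_i(y)|\le C\Delta^{3/2},\qquad\E_i^yU(y,X_\Delta)^2\le C\Delta .
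\end{equation}
By Taylor's formula, there is a bounded vector $\mathbf c$ with $|\rho_k-\varphi_I^\top\mathbf c|\le Ch^\beta$ on $I$. Set
\[
\phi_1=\Delta\varphi_I\varphi_I^\top,\qquad\phi_2=\varphi_I(U-\Delta\varphi_I^\top\mathbf c),\qquad\w\Gamma=\w S_k[\phi_1],\qquad\w V=\w S_k[\phi_2].
\]
Before truncation, the estimator equals $\varphi_I^\top\mathbf c+\varphi_I^\top\w\Gamma^{-1}\w V$.

\emph{Means.} By \eqref{eq:key},
\[
\E S_k[\phi]=\sum_ip_i\int_B\nu_{ki}(x)\sum_{t\in\cT}\int q_{i,t}(x,y)\,\E_i^y\phi(y,X_\Delta)\,dy\,dx .
\]
For $\phi\in\{\phi_1,\phi_2\}$, \eqref{eq:response} gives $|\E_i^y\phi(y,X_\Delta)|\le C\Delta\one_I(y)$. The terms $i\ne k$ are therefore at most $CN^{-1/2}h^d\overline g_z$. For $\phi_2$, the term $i=k$ is at most $Ch^d\overline g_z(h^\beta+\sqrt\Delta)$. For $\phi_1$, call it $\Gamma$. We have $\nu_{kk}\ge0$ and $\int\nu_{kk}\ge c$, and $h^{-d}\int\varphi_I\varphi_I^\top$ is a fixed positive definite matrix. Hence $\lambda_{\min}(\Gamma)\ge c_2h^d\underline g_z$ for some $c_2>0$.

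\emph{Variances.} The bound on $\Psi_{k,e}$ and the Markov property give
\[
\E|S_k[\phi]|^2\le C\max_i\sup_{x\in B}\E_i^x\Big|\sum_{t\in\cT}\phi(X_t,X_{t+\Delta})\Big|^2 .
\]
The conditional mean and the conditional second moment of each summand are at most $C\Delta\one_I(X_t)$. Split the sum into a martingale and its compensator, and use $\Delta\sum_{t\in\cT}\one_I(X_t)\le1$. This bounds the last expectation by $C\,\E_i^x\big[\Delta\sum_{t\in\cT}\one_I(X_t)\big]\le Ch^d\overline g_z$.

\emph{Conclusion.} Since $h^d\overline g_z\le C$ and $N'\le N$, we obtain
\[
\E\|\w\Gamma-\Gamma\|^2\le\frac{Ch^d\overline g_z}{N'},\qquad
\E|\w V|^2\le C(h^d\overline g_z)^2(h^{2\beta}+\Delta)+\frac{Ch^d\overline g_z}{N'} .
\]
If $\|\w\Gamma-\Gamma\|\le c_2h^d\underline g_z/2$, the error on $I$ is at most $Ch^\beta+C|\w V|/(h^d\underline g_z)$. Otherwise it is at most $2L$, and this case has probability at most $C\overline g_z/(N'h^d\underline g_z^2)$. The expected squared supremum of the error is thus at most
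\[
C\Big(\frac{\overline g_z}{\underline g_z}\Big)^2(h^{2\beta}+\Delta)+\frac{C\,\overline g_z}{N'h^d\underline g_z^2}.
\]
Lemma~\ref{lem:tails} gives the result, since the projection defining $\w a$ does not increase the error.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Coefficients.} Let $\mathrm{err}=|\w b_k-b_k|+|\w a-a|$. If $h_z\le1$, the cells of $Q_z$ have side in $[h_z/2,h_z]$ and Lemma~\ref{lem:cell} applies. If $h_z>1$, then $\mathrm{err}^2\le C\le Ch_z^{2\beta}$ on $Q_z$. By Fubini's theorem and Lemma~\ref{lem:tails},
\begin{align*}
\E\|\mathrm{err}\|_n^2&\le\sum_z\mu_z\sup_{y\in Q_z}\E\,\mathrm{err}(y)^2\\
&\le C\sum_z\Big(\delta_N^2e^{(2\varepsilon+2\beta\kappa-c_*)|z|^2}+\Delta e^{(2\varepsilon-c_*)|z|^2}+\delta_N^2e^{(2\varepsilon-d\kappa)|z|^2}\Big).
\end{align*}
We have $2\beta\kappa=c_*/2$ and $2\varepsilon=\kappa/2\le c_*/8$, so the three exponents are negative. Hence $\E\|\mathrm{err}\|_n^2\le C(\delta_N^2+\Delta)$.

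\emph{Likelihoods.} With $\underline t=\Delta\lfloor t/\Delta\rfloor$, we can write
\begin{equation}\label{eq:Ferr}
\w F_k-F_k=\int_0^1\Upsilon_t\cdot dX_t+\int_0^1\Upsilon_t'\,dt,\qquad|\Upsilon_t|+|\Upsilon'_t|\le C\,\mathrm{err}(X_{\underline t})+C|X_t-X_{\underline t}|,
\end{equation}
with adapted integrands. Let $\mathsf e^2=\sum_k\E_X|\w F_k-F_k|^2$. It\^o's isometry gives $\E\,\mathsf e^2\le C(\delta_N^2+\Delta)$.

\emph{Weights.} Let $\mathbf u$ be the vector with entries $\mathbf u_k=e^{F_k}/\sum_je^{F_j}$, and define $\w{\mathbf u}$ from $\w F$ in the same way. Then $\mathbf u_k=d\P_k/d(\sum_j\P_j)$, and $\E_X|\w{\mathbf u}-\mathbf u|^2\le C\mathsf e^2$. Set $\Sigma=\E_X[\mathbf u\mathbf u^\top]$. For $v\in\R^K$, choose $k$ with $|v_k|$ maximal and put $\Phi=\sum_e\Psi_{k,e}$. Proposition~\ref{prop:labels} with $G=1$ gives
\[
c|v|\le\Big|\sum_iv_i\E_i\Phi\Big|=\Big|\sum_j\E_j[\Phi\,v\cdot\mathbf u]\Big|\le C(v^\top\Sigma v)^{1/2}.
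\]
Thus $\lambda_{\min}(\Sigma)\ge c$.

Up to an additive constant, $\w\ell(p')$ is the average over $\cD^3$ of $\log(p'\cdot\w{\mathbf u})$, and $p_0\le p'\cdot\w{\mathbf u}\le1$. Its Hessian is therefore at most $-\w\Sigma$, where $\w\Sigma$ is the average of $\w{\mathbf u}\w{\mathbf u}^\top$. Let $\mathbf s=\nabla\w\ell(p)-(1,\dots,1)$. The entries of $\w p-p$ sum to zero, so
\[
-1/N\le\w\ell(\w p)-\w\ell(p)\le\mathbf s\cdot(\w p-p)-\tfrac12\lambda_{\min}(\w\Sigma)|\w p-p|^2 .
\]
Considering separately the case $\|\w\Sigma-\Sigma\|>\lambda_{\min}(\Sigma)/2$, we deduce
\begin{equation}\label{eq:perr}
|\w p-p|\le C\big(|\mathbf s|+\|\w\Sigma-\Sigma\|+N^{-1/2}\big).
\end{equation}
Given $(\cD^1,\cD^2)$, both $\mathbf s$ and $\w\Sigma-\Sigma$ are averages of bounded independent variables. Their means are at most $C\mathsf e$ in norm, because $\E_X[\mathbf u_k/(p\cdot\mathbf u)]=1$. Hence $\E|\w p-p|^2\le C(\delta_N^2+\Delta)$.

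\emph{Conclusion.} We have $|\w\pi_k-\pi_k|\le C(|\w p-p|+|\w{\mathbf u}-\mathbf u|)$, which completes the first bound. The second follows from $\cE(\w g)\le2\,\E_X\max_k|\w\pi_k-\pi_k|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:labels}}]
With our numbering, the correct permutation is the identity. For any other $\varpi$,
\[
\E[\pi_Y(X)-\pi_{\varpi(Y)}(X)]=\frac12\sum_k\E_X(\pi_k-\pi_{\varpi(k)})^2\ge c_3>0,
\]
since $|\pi_k-\pi_j|\ge|p_k\mathbf u_k-p_j\mathbf u_j|$ and $\lambda_{\min}(\Sigma)\ge c$. By the previous proof, $\E_X\max_k|\w\pi_k-\pi_k|\le c_3/4$ outside an event of probability $C(\delta_N^2+\Delta)$. The same expectation with $\w\pi$ in place of $\pi$ is then at least $c_3/2$. By Hoeffding's inequality, $\w\varpi$ is the identity except with probability $K!\,e^{-cN_0}$. When it is, $\cE(\tilde g)\le2\,\E_X\max_k|\w\pi_k-\pi_k|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
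\emph{A family of perturbations.} Let $\theta^0$ be an interior point of $\Theta$ such that the entries of $b_1^0$ lie in $\cH(\beta,L')$ for some $L'<L$. In (i), such a point is obtained by slightly shrinking the drifts of any interior point. Let $h=1/\lceil N^{1/(2\beta+d)}\rceil$, and divide $[1,2)^d$ into $h^{-d}$ cells with corners $x_j$. Let $\varphi\ne0$ be a smooth vector field with compact support in $(0,1)^d$ and $|\varphi|\le1$. For $\zeta\in[-1,1]^{h^{-d}}$, set
\[
v_\zeta(x)=\mathsf a\sum_j\zeta_j\,\varphi\big((x-x_j)/h\big),\qquad\mathsf a=c_0h^\beta .
\]
Replace $b_1^0$ by $b_1^0+v_\zeta$. For $c_0$ small and $N$ large, the resulting parameter lies in $\Theta$.

Let the $\zeta_j$ be independent uniform signs. Let $\mathcal O$ consist of the sample together with the index, or the permutation, which attains the minimum in the loss. Put $\bar\zeta=\E[\zeta|\mathcal O]$. By Girsanov's theorem, the Kullback divergence between the laws of the sample under $\zeta$ and under $\theta^0$ is at most $NL\mathsf a^2/2$. The mutual information thus satisfies $I(\zeta;\mathcal O)\le NL\mathsf a^2/2+\log K!$. Pinsker's inequality gives $\E\bar\zeta_j^2\le2I(\zeta_j;\mathcal O)$, and independence gives $\sum_jI(\zeta_j;\mathcal O)\le I(\zeta;\mathcal O)$. For $N$ large,
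\begin{equation}\label{eq:info}
h^d\sum_j\E\bar\zeta_j^2\le2Lc_0^2 .
\end{equation}

(i) By (G), $\|f\|_n^2\ge c\int_{[1,2]^d}|f|^2$ for every parameter. For the latter loss, the best $\mathcal O$-measurable estimator of $b_1$ is $b_1^0+v_{\bar\zeta}$. Its risk is $\mathsf a^2\|\varphi\|_{L^2}^2h^d\sum_j(1-\E\bar\zeta_j^2)$. By \eqref{eq:info}, this is at least $c\,\delta_N^2$ for $c_0$ small.

(ii) Let $\P_0$ be the Wiener measure and $M_\zeta=\int_0^1v_\zeta(X_t)\cdot dX_t$. The function $\int_0^1(2\pi t)^{-d/2}e^{-|x|^2/(2t)}dt$ lies between two positive constants on $[1,2]^d$. Hence, with constants independent of $c_0$,
\[
c\,\mathsf a^2\le\E_0M_\zeta^2\le\mathsf a^2,\qquad\E_0M_\zeta^4\le C\mathsf a^4,\qquad\E_0M_{\bar\zeta}^2\le C\mathsf a^2h^d\sum_j\bar\zeta_j^2 .
\]
H\"older's inequality gives $\E_0|M_\zeta|\ge2c_4\mathsf a$ for some $c_4>0$. Let $A=\{\sup_{t\le1}|X_t|\le R_0\}$, with $R_0$ such that $\P_0(A^c)\le c_4^2$. Then $\E_0[\one_A|M_\zeta|]\ge c_4\mathsf a$.

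Define $\theta^0$ by uniform weights, $a=\mathrm{Id}$ and $b_k^0=t_k\psi$, where $\psi\neq0$ is smooth with compact support in $\{|x|>R_0\}$. As in the proof of Theorem~\ref{thm:ident}(iii), we choose small $t_k$ such that $\theta^0\in\cM^*$. On $A$, we have $e^{F_k}=1$ for $k\ge2$ and $e^{F_1}=1+Z_\zeta$, where $1+Z_\zeta$ is the stochastic exponential of $M_\zeta$. It\^o's isometry gives $\E_0(Z_\zeta-M_\zeta)^2\le C\mathsf a^4$.

For a classifier $g$, let $\sigma_g=1$ on $\{g=1\}$ and $\sigma_g=-1$ elsewhere. Then
\[
\cE(g)=\frac1K\E_0\big[\max_ke^{F_k}-e^{F_g}\big]\ge\frac1{2K}\E_0\big[\one_A(|Z_\zeta|-\sigma_gZ_\zeta)\big].
\]
We apply this to the best permutation of $\w g$, which is $\mathcal O$-measurable, and average over $\zeta$ and the sample. By \eqref{eq:info},
\[
2K\,\E\,\cE^\circ(\w g)\ge c_4\mathsf a-\E\,\E_0|M_{\bar\zeta}|-C\mathsf a^2\ge\mathsf a\,(c_4-Cc_0-C\mathsf a).
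\]
It remains to take $c_0$ small.

(iii) Fix $\theta\in\Theta$ and consider the $K$ cyclic shifts of its classes. They all give the same law to $X$. For any classifier, the average of the $K$ excess risks equals $\E_X\max_k\pi_k-1/K$. This is positive, since the laws $\P_k$ are distinct. Given the paths, each sequence of $N_0$ labels has probability at least $\prod_j\min_k\pi_k(X^j)$ under every shift. The $K$ laws of the data thus dominate a common measure of mass $(K\,\E_X\min_k\pi_k)^{N_0}$. The largest of the $K$ expected excess risks is therefore at least
\[
\big(\E_X\max_k\pi_k-1/K\big)\big(K\,\E_X\min_k\pi_k\big)^{N_0}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fast}}]
We only modify Section~\ref{subsec:est}. Enlarge the known cube to a union of cubes $Q_z$, and use the known coefficients outside it. Split $\cD^2$ into $J=\lceil8(2+\xi)\log N\rceil$ groups of size $N'\asymp N/\log N$. On each group, compute \eqref{eq:ls} with cells of side $1/\lceil (N')^{1/(2\beta+d)}\rceil$. Take entrywise medians over the groups, and project the matrix as before. Let $\delta'=(N')^{-\beta/(2\beta+d)}\le C\delta_N\sqrt{\log N}$.

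On the known cube, $|z|\le C$ and $\mu_z\ge c$. By Lemma~\ref{lem:cell}, a given group has error at most $C\delta'$ on a given cell with probability at least $3/4$. By Hoeffding's inequality, the same holds for the median with probability at least $1-e^{-J/8}$. There are at most $CN$ cells. So $\sup_{\R^d}\mathrm{err}\le C\delta'$ outside an event of probability $CN^{-1-\xi}$.

When this bound holds, we apply to \eqref{eq:Ferr} the Burkholder--Davis--Gundy inequality, whose constant in $L^m$ is of order $\sqrt m$ for continuous martingales. For $m\ge2$,
\[
\big(\E_X|\w F_k-F_k|^m\big)^{1/m}\le C\sqrt m\,\big(\delta'+\sqrt{m\Delta}\big).
\]
For $m=2$ this gives $\mathsf e\le C\delta'$. By \eqref{eq:perr} and Hoeffding's inequality, $|\w p-p|\le C\delta'$ outside an event of probability $CN^{-1-\xi}$. For $m=(1+\xi)\log N$, Markov's inequality gives $|\w F_k-F_k|\le C\delta_N\log N$ outside an event of probability $N^{-1-\xi}$.

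Hence $\max_k|\w\pi_k-\pi_k|\le u:=C\delta_N\log N$ with probability at least $1-CN^{-1-\xi}$. On this event, $\max_k\pi_k-\pi_{\w g}\le2u$. The margin condition yields
\[
\E\,\cE^\circ(\w g)\le KC_m(2u)^{1+\xi}+CN^{-1-\xi}.\qedhere
\]
\end{proof}

\end{document}
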